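\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Mod}{\mathop{\mathsf{Mod}}}
\newcommand{\add}{\mathop{\mathsf{add}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
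\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The existence of universal coefficient theorems]{Gorenstein categories and the existence of universal coefficient theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dell'Ambrogio, Stevenson and \v S\v tov\'i\v cek proved a universal coefficient theorem for subcategories of compact objects that are locally coherent, 1-Gorenstein and Gorenstein closed. We show that the two Gorenstein conditions are necessary and that coherence is automatic. The characterization extends to resolutions of any finite length, but from length two onwards closedness can no longer be tested on finitely presented modules.

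As an application we determine the finite spaces over which ideal-related KK-theory has a universal coefficient theorem with finitely many invariants. This answers a question of Meyer and Nest.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cC$ be a small suspension closed subcategory of compact objects in a triangulated category $\cT$, and let $h\colon \cT\to\Mod\cC$ be the functor $X\mapsto \cT(-,X)|_\cC$. The \emph{universal coefficient theorem} (UCT) holds for a pair $(X,Y)$ if the canonical maps yield an exact sequence
\begin{equation}\label{eq:uct}
0\to \Ext^1_\cC(h\Sigma X,hY)\to \cT(X,Y)\to \Hom_\cC(hX,hY)\to 0 .
\end{equation}

The main theorem of Dell'Ambrogio, Stevenson and \v S\v tov\'i\v cek \cite[Theorem~9.16]{DSS} provides \eqref{eq:uct} for all $X$ in the localizing subcategory generated by $\cC$, under three hypotheses. The category $\Mod\cC$ must be locally coherent, it must be 1-Gorenstein, and $\cC$ must be \emph{Gorenstein closed}, meaning that every finitely presented Gorenstein projective module is a syzygy of an exact triangle in $\add\cC$. They show that the third hypothesis is necessary if the first two hold. The Gorenstein property itself is found there by inspecting examples, so their guiding problem \cite[Question~1.3]{DSS} is solved only within a special class of subcategories.

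\begin{question}\label{q:1}
Which subcategories $\cC\subset\cT$ satisfy the UCT? Must they be Gorenstein, and is coherence needed?
\end{question}

In practice one wants $\cC$ to be finite. The test case is the Kasparov category $\KK(X)$ of C*-algebras over a finite $T_0$-space $X$. Filtrated K-theory satisfies the UCT when $X$ is totally ordered \cite{MN2}, and in general exactly when the Hasse diagram of $X$ is a union of Dynkin diagrams of type~$A$ \cite{BK}. For a four-point space of type $D_4$, Meyer and Nest restored the UCT by adding one invariant. They asked whether such a refinement always exists \cite[\S6]{MN2}.

\begin{question}\label{q:2}
For which $X$ does $\KK(X)$ have a UCT with finitely many invariants?
\end{question}

The four-point pseudocircle is recorded as an open case in \cite{ARR}. Hashimoto \cite{Has} recently constructed reflection functors between these categories and posed the case of $ADE$ Hasse diagrams as a problem.

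\begin{center}***\end{center}

We answer both questions. Here is the answer to the first.

\begin{thm}[See Theorem~\ref{thm:uct}]\label{thm:A}
Suppose that $\cT$ has all coproducts, or that $\cT$ has countable coproducts and $\cC$ is countable. The following are equivalent:
\begin{enumerate}
\item The UCT holds for all $X\in\Loc(\cC)$ and $Y\in\cT$.
\item The functor $h$ is full on $\Loc(\cC)$.
\item $\cC$ is Gorenstein of dimension at most one and Gorenstein closed in $\cT$.
\end{enumerate}
These conditions force $\Mod\cC$ to be locally coherent.
\end{thm}

In the body of the paper the coproducts may be bounded by any infinite regular cardinal, as in \cite{DSS}. The proof of necessity rests on Lemma~\ref{lem:step}, which replaces a module and the cone of its presentation by their syzygies at the same time. It works in every dimension.

\begin{thm}[See Theorems~\ref{thm:gor} and~\ref{thm:example}]
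Suppose that $\cT$ has all coproducts, and let $n\geq0$. Then $\pdim hX\leq n$ for all $X\in\Loc(\cC)$ if and only if $\cC$ is Gorenstein of dimension at most $n$ and every Gorenstein projective module is a syzygy of a triangle of retracts of coproducts of objects of $\cC$.

For $n\leq1$ it suffices to test the last condition on finitely presented modules. For every $n\geq2$ it does not.
\end{thm}

Thus the coherence hypothesis of \cite[Theorem~8.6]{DSS} can be removed precisely in dimensions zero and one.

For Question~\ref{q:2}, recall that the \emph{comparability graph} of $X$ joins two distinct points when one lies in the closure of the other.

\begin{thm}[See Theorem~\ref{thm:finite} and Corollary~\ref{cor:KK}]
The bootstrap category $\cB(X)\subset\KK(X)$ has a finite set of compact generators satisfying the UCT if and only if all eigenvalues of the comparability graph of $X$ are greater than $-2$. In that case one may take an invariant that refines filtrated K-theory and has one $\Z/2$-graded group for each positive root of a simply laced root system.
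\end{thm}

In particular the answer is positive for all $ADE$ Hasse diagrams and negative for the pseudocircle. We also give a short proof that K\"ohler's category for actions of $\Z/p$ is Gorenstein closed. Such a proof was sought in \cite[\S10.3]{DSS}.

Some ingredients have precedents. For $\cC$ the category of all compact objects, the link between fullness and projective dimension is due to Neeman \cite{Nee}; see also \cite{Bel}. Hanihara \cite{Han} proved that the Yoneda category of a finite dimensional algebra is 1-Gorenstein and that its Gorenstein projectives come from triangles, a conclusion of the same form as ours. The coherence of Gorenstein hereditary rings is due to Gao and Wang \cite{GW}. Other debts are noted where they occur.

Section~\ref{sec:prelim} collects facts on Gorenstein categories, and \S\ref{sec:syz}--\ref{sec:uct} answer Question~\ref{q:1}. The counterexample in dimension two is in \S\ref{sec:example}. Section~\ref{sec:KK} treats KK-theory and does not depend on \S\ref{sec:example}.

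\subsection*{Conventions and notations}
Modules are right modules, and a module is \emph{cyclic} if it is a quotient of a representable one. Numbered references to \cite{DSS} follow the arXiv version of October 2015.

We fix an infinite regular cardinal $\aleph$, allowing also the size of a proper class. A module is \emph{$\aleph$-generated} if it has fewer than $\aleph$ generators, and \emph{$\aleph$-presented} if it also has fewer than $\aleph$ relations. The category $\cT$ is idempotent complete and has coproducts of fewer than $\aleph$ objects. The small full subcategory $\cC=\Sigma\cC$ consists of compact objects. Let $\cL=\Loc_\aleph(\cC)$ be the smallest thick subcategory containing $\cC$ and closed under these coproducts. Let $\cP\subset\cL$ consist of the retracts of such coproducts of objects of $\cC$. We use four results of \cite{DSS}.
\begin{itemize}
\item[(F1)] For $p\in\cP$ we have $\cT(p,Y)\cong\Hom(hp,hY)$. Every $\aleph$-generated projective module is of the form $hp$. If $X\in\cL$ and $hX$ is $\aleph$-generated projective, then $X\in\cP$ (Lemmas~9.6 and~9.8).
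\item[(F2)] If $h(\cL)$ consists of $\aleph$-generated modules, the UCT holds for all $X\in\cL$ with $\pdim hX\leq1$ and all $Y\in\cT$ (Theorem~9.4).
\item[(F3)] If $\Mod\cC$ is locally coherent, the $\aleph$-presented modules form an abelian subcategory containing $h(\cL)$ (Proposition~9.14 and Lemma~9.15).
\item[(F4)] If $\Mod\cC$ is locally coherent and Gorenstein and $\cC$ is Gorenstein closed, then $\pdim hY<\infty$ for all $Y\in\cT$ (Theorem~8.6).
\end{itemize}

\section{Preliminaries on Gorenstein categories}\label{sec:prelim}

A small preadditive category $\cC$ is \emph{Gorenstein of dimension at most $n$} if, whenever one of $\pdim M$ and $\idim M$ is finite, both are at most $n$. In this case all $n$-th syzygies are Gorenstein projective \cite[\S2]{DSS}. Over any $\cC$, the Gorenstein projectives are closed under extensions, retracts and kernels of epimorphisms. They have no higher $\Ext$ into modules of finite projective dimension, and those of finite projective dimension are projective.

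We shall use two classical facts. By Baer's criterion, $\idim N\leq n$ as soon as $\Ext^{n+1}(M,N)=0$ for all cyclic $M$. By Auslander's lemma, a module with a continuous well-ordered filtration whose factors have projective dimension at most $n$ has projective dimension at most $n$.

\begin{lemma}\label{lem:criterion}
Suppose that projective modules have finite injective dimension, and that every finite injective dimension is at most $n$. Then $\cC$ is Gorenstein of dimension at most $n$.
\end{lemma}

\begin{proof}
Let $\idim N<\infty$. The syzygies of $N$ have finite injective dimension, so $\Ext^{n+1}(N,\Omega^{n+1}N)=0$ and hence $\pdim N\leq n$. Conversely, a module with a finite projective resolution has finite injective dimension.
\end{proof}

The last assertion of the next proposition extends \cite{GW} to categories. For certain group algebras the first is in \cite{Ken}.

\begin{prop}\label{prop:coherent}
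If $\cC$ is Gorenstein, every finitely generated Gorenstein projective module has a resolution by finitely generated projectives. If the Gorenstein dimension is at most one, $\Mod\cC$ is locally coherent.
\end{prop}

\begin{proof}
We first show that the union of a well-ordered chain of modules of finite projective dimension has finite projective dimension. By induction on the length of the chain we may insert the unions at limit ordinals, which makes the chain continuous. The factors then have finite projective dimension, bounded by the Gorenstein dimension, and Auslander's lemma applies.

Now let $0\to K\to F\to G\to0$ be exact, with $F$ finitely generated projective and $G$ Gorenstein projective. Suppose that $K$ is not finitely generated. Well-ordering a generating set of least cardinality, we write $K$ as the union of a chain of proper submodules $K_\alpha$, $\alpha<\kappa$, with $\kappa$ a limit ordinal. Embed $K/K_\alpha$ in an injective module $E_\alpha$, and put
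\[
W=\bigcup_{\beta<\kappa}\ \prod_{\alpha<\beta}E_\alpha\ \subseteq\ \prod_{\alpha<\kappa}E_\alpha .
\]
This is the union of a chain of injectives. Hence $\pdim W<\infty$ and $\Ext^1(G,W)=0$. The diagonal map $K\to\prod E_\alpha$ lands in $W$, so it extends to a map $F\to W$. As $F$ is finitely generated, the image lies in $\prod_{\alpha<\beta}E_\alpha$ for some $\beta$. Then $K=K_\beta$, a contradiction. So $K$ is finitely generated and Gorenstein projective, and we can iterate.

In dimension at most one, all submodules of projectives are Gorenstein projective. The finitely generated ones are therefore finitely presented.
\end{proof}

\section{Syzygies of triangles}\label{sec:syz}

\begin{defi}
A \emph{triangle syzygy} is a module isomorphic to $\coker hf$, where $f$ is a map in an exact triangle with all three vertices in $\cP$. We call $\cC$ \emph{Gorenstein $\aleph$-closed} if every $\aleph$-presented Gorenstein projective module is a triangle syzygy. For $\aleph=\aleph_0$, so that $\cP=\add\cC$, we say \emph{Gorenstein closed}.
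\end{defi}

\begin{remark}
Rotating the triangle, one may use images in place of cokernels. So this agrees with condition~(3) of \cite[Proposition~8.2]{DSS}. We do not use condition~(4) of that proposition. It has to be read with the cokernel in place of the image, as multiplication by $2$ on $\Z\in\mathsf D(\Z)$ shows.
\end{remark}

\begin{lemma}\label{lem:vanish}
A triangle syzygy $G$ is Gorenstein projective. Moreover $\Ext^i(G,N)=0$ for $i\geq1$ if $N$ is projective, or has finite injective dimension, or is of the form $hY$ with $Y\in\cT$.
\end{lemma}

\begin{proof}
Unrolling the triangle gives an acyclic complex of $\aleph$-generated projectives with $G$ among its syzygies. We must show that it stays acyclic under $\Hom(-,N)$. For $N=hY$ this follows from (F1), and for $\idim N<\infty$ from dimension shifting. If $N$ is free, any cocycle takes values in a sum of fewer than $\aleph$ representables, which has the form $hY$. The case of projective $N$ follows.
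\end{proof}

\begin{lemma}\label{lem:closed}
Suppose that $\pdim hX<\infty$ for all $X\in\cL$. If a Gorenstein projective module $G$ has a resolution by $\aleph$-generated projectives, it is a triangle syzygy.
\end{lemma}

\begin{proof}
Realize the first differential by a map $f$ in $\cP$, with cone $Z$. There is an exact sequence $0\to G\to hZ\to\Sigma\Omega^2G\to0$. Thus $hZ$ is $\aleph$-generated and Gorenstein projective. Having finite projective dimension, it is projective, and $Z\in\cP$ by (F1).
\end{proof}

The key step is the following.

\begin{lemma}\label{lem:step}
Let $x\xrightarrow{f}y\xrightarrow{g}Z\to\Sigma x$ be an exact triangle with $x,y\in\cP$ and $hZ$ $\aleph$-generated. There is an exact triangle $x'\xrightarrow{f'}x\to Z'\to\Sigma x'$ with $x'\in\cP$ such that $hx'\to hx\to hy$ is exact and $hZ'$ is a first syzygy of $hZ$.
\end{lemma}

\begin{proof}
Choose $q\colon p\to Z$ with $p\in\cP$ and $hq$ epic, and form the triangle
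\[
Z'\xrightarrow{\ j\ }y\oplus p\xrightarrow{(g,q)}Z\longrightarrow\Sigma Z'.
\]
Since $h(g,q)$ is epic, $hj$ is monic and $hZ'$ is a syzygy of $hZ$. Let $i\colon y\to y\oplus p$ be the inclusion. The octahedral axiom for $g=(g,q)\circ i$ gives an exact triangle
\[
\Sigma^{-1}p\xrightarrow{\ f'\ }x\xrightarrow{\ u\ }Z'\longrightarrow p
\]
with $ju=\pm if$. As $hj$ and $hi$ are monic, $\ker hf=\ker hu$, and this is the image of $hf'$. Take $x'=\Sigma^{-1}p$.
\end{proof}

Our first characterization needs no hypothesis on $\cC$ or $\aleph$.

\begin{thm}\label{thm:general}
For $n\geq0$ the following are equivalent:
\begin{enumerate}
\item For all $X\in\cL$, the module $hX$ is $\aleph$-generated and $\pdim hX\leq n$.
\item Every $\aleph$-presented module has a resolution by $\aleph$-generated projectives whose $n$-th syzygy is a triangle syzygy.
\item Maps between $\aleph$-generated projectives have $\aleph$-generated kernels, all $\aleph$-presented modules have Gorenstein projective dimension at most $n$, and $\cC$ is Gorenstein $\aleph$-closed.
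\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Write $M=\coker(hx_1\to hx_0)$ with $x_0,x_1\in\cP$, and let $Z_0$ be the cone of $x_1\to x_0$. Applying Lemma~\ref{lem:step} $n$ times gives an exact sequence
\[
hx_{n+1}\to hx_n\to\dots\to hx_0\to M\to0
\]
such that the cone $Z_n$ of $x_{n+1}\to x_n$ lies in $\cL$ and $hZ_n$ is an $n$-th syzygy of $hZ_0$. So $hZ_n$ is projective and $Z_n\in\cP$. The $n$-th syzygy $\coker(hx_{n+1}\to hx_n)$ of $M$ is therefore a triangle syzygy, and the unrolled triangle continues the resolution.

(2)$\Rightarrow$(1). By Schanuel's lemma, maps between $\aleph$-generated projectives have $\aleph$-generated kernels. As for coherent rings, the $\aleph$-presented modules are then closed under kernels, cokernels and extensions. They are also closed under $\aleph$-small coproducts, so they include $hX$ for every $X\in\cL$.

Choose a resolution of $hX$ as in (2). By (F1) it is realized by triangles $X_{i+1}\to p_i\to X_i\to\Sigma X_{i+1}$ with $X_0=X$, in which $hX_i$ is the $i$-th syzygy. Since $hX_n$ is a triangle syzygy, there is an exact sequence $0\to hX_n\to hp\to G\to0$ with $p\in\cP$ and $G$ a triangle syzygy. It splits by Lemma~\ref{lem:vanish}, so $hX_n$ is projective.

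Conditions (1) and (2) together give (3), by Lemmas~\ref{lem:vanish} and~\ref{lem:closed}. Given (3), an $\aleph$-presented module has a resolution by $\aleph$-generated projectives. Its $n$-th syzygy is $\aleph$-presented and Gorenstein projective, so (2) holds.
\end{proof}

To pass from $\aleph$-presented modules to all modules, call $\cC$ \emph{$\aleph$-noetherian} if all submodules of representables are $\aleph$-generated. This is no condition when $\aleph$ is the size of a proper class, and it holds whenever $\cC$ has fewer than $\aleph$ morphisms. Since $\aleph$ is regular, it implies that submodules of $\aleph$-generated modules are $\aleph$-generated. In particular all cyclic modules and all modules in $h(\cL)$ are then $\aleph$-presented.

\begin{thm}\label{thm:gor}
Let $\cC$ be $\aleph$-noetherian. For $n\geq0$ the following are equivalent:
\begin{enumerate}
\item $\pdim hX\leq n$ for all $X\in\cL$.
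\item $\idim hX\leq n$ for all $X\in\cL$.
\item $\cC$ is Gorenstein of dimension at most $n$ and Gorenstein $\aleph$-closed.
\end{enumerate}
If they hold, then $\cC$ is Gorenstein closed, both bounds hold on all of $\cT$, and the Gorenstein dimension of $\cC$ equals $\max_{X\in\cL}\pdim hX$.

If $n\leq1$ or $\Mod\cC$ is locally coherent, then ``$\aleph$-closed'' may be replaced by ``closed'' in \textup{(3)}.
\end{thm}

\begin{proof}
Assume (1). By Theorem~\ref{thm:general}, every cyclic module $M$ has an $n$-th syzygy which is a triangle syzygy. So $\Ext^{n+1}(M,N)=0$ for the three kinds of $N$ in Lemma~\ref{lem:vanish}, and all of these have $\idim N\leq n$ by Baer's criterion. This gives (2) on all of $\cT$. By Lemma~\ref{lem:criterion} it also shows that $\cC$ is Gorenstein of dimension at most $n$, so (1) holds on all of $\cT$ too. Theorem~\ref{thm:general} supplies the rest of (3).

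The implication (3)$\Rightarrow$(1) is contained in Theorem~\ref{thm:general}. Assume (2). For $X\in\cL$, realize a projective resolution of $hX$ by triangles as above. Its $(n+1)$-th syzygy is $hX_{n+1}$ with $X_{n+1}\in\cL$. Thus $\Ext^{n+1}(hX,\Omega^{n+1}hX)=0$, and (1) follows.

Under these conditions $\cC$ is Gorenstein closed, by Proposition~\ref{prop:coherent} and Lemma~\ref{lem:closed} applied with $\aleph_0$. The Gorenstein dimension bounds every finite projective dimension, and (1)$\Rightarrow$(3) gives the reverse inequality. The last assertion follows from (F4) and Proposition~\ref{prop:coherent}.
\end{proof}

\section{Universal coefficient theorems}\label{sec:uct}

\begin{thm}\label{thm:uct}
Consider the following conditions:
\begin{enumerate}
\item The UCT holds for all $X\in\cL$ and $Y\in\cT$.
\item The functor $h$ is full on $\cL$.
\item $\pdim hX\leq1$ for all $X\in\cL$.
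\item $\cC$ is Gorenstein of dimension at most one and Gorenstein closed.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] Condition \textup{(4)} implies the other three, and it implies that $\Mod\cC$ is locally coherent. Under \textup{(4)}, an $\aleph$-presented module either has projective dimension at most one and lies in $h(\cL)$, or has infinite projective dimension and does not lie in $h(\cT)$.
\item[(b)] If $h(\cL)$ consists of $\aleph$-generated modules, then \textup{(1)--(3)} are equivalent to each other and to the conditions of Theorem~\ref{thm:general} for $n=1$.
\item[(c)] If $\cC$ is $\aleph$-noetherian, all four conditions are equivalent.
\end{enumerate}
\end{thm}

The missing implication is provided by the next lemma, which adapts an argument of Neeman \cite{Nee}.

\begin{lemma}\label{lem:full}
If $h$ is full on $\cL$ and $h(\cL)$ consists of $\aleph$-generated modules, then $\pdim hX\leq1$ for all $X\in\cL$.
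\end{lemma}

\begin{proof}
Choose a triangle $K\xrightarrow{k}p_0\xrightarrow{\pi}X\to\Sigma K$ and a map $e\colon p_1\to K$, with $p_0,p_1\in\cP$ and with $h\pi$ and $he$ epic. Let $g\colon p_0\to Y$ be the cone of $ke$. Since $h\pi$ is the cokernel of $h(ke)$, we have $hg=s\circ h\pi$ for some $s\colon hX\to hY$.

By fullness $s=h\sigma$, and then $g=\sigma\pi$ by (F1). Hence $gk=0$, so $k=kew$ for some $w\colon K\to p_1$. As $hk$ is monic, $he\circ hw=\id$. Thus $hK$ is a retract of $hp_1$, and $0\to hK\to hp_0\to hX\to0$ is a projective resolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uct}]
Clearly (1) implies (2). Under the hypothesis of (b), Lemma~\ref{lem:full} gives (2)$\Rightarrow$(3) and (F2) gives (3)$\Rightarrow$(1). This proves (b).

Assume (4). Then $\Mod\cC$ is locally coherent by Proposition~\ref{prop:coherent}. So $\pdim hY\leq1$ for all $Y\in\cT$ by (F4), and the hypothesis of (b) holds by (F3). This gives (1)--(3). Again by (F3), an $\aleph$-presented module $M$ of finite projective dimension has a resolution $0\to hp_1\to hp_0\to M\to0$ with $p_i\in\cP$. It is then the value of $h$ on the cone of $p_1\to p_0$. This proves (a).

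Finally (c) follows from (a), (b) and Theorem~\ref{thm:gor}.
\end{proof}

\begin{example}
The hypothesis in (c) cannot be omitted, so (b) is the correct general form. Let $V$ be a countable valuation domain with value group $\Q$. Let $\cT$ be the category of perfect complexes over $V$, let $\cC=\{\Sigma^iV\}_{i\in\Z}$, and let $\aleph=\aleph_0$. Finitely presented $V$-modules have projective dimension at most one, so the UCT holds. But the global dimension of $V$ is two.
\end{example}

\section{A counterexample in dimension two}\label{sec:example}

We now show that the last assertion of Theorem~\ref{thm:gor} is optimal.

\begin{thm}\label{thm:example}
There is a countable ring $R$ which is Gorenstein of dimension two and of infinite global dimension, and over which every finitely generated Gorenstein projective module is projective.
\end{thm}

For such a ring, $\cC=\{\Sigma^iR\}_{i\in\Z}\subset\mathsf D(R)$ is 2-Gorenstein and trivially Gorenstein closed. Yet $h=H^*$ takes values of infinite projective dimension.

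The construction starts from a valuation ring with idempotent maximal ideal, an idea borrowed from Keller's counterexample to the smashing conjecture \cite{Kel}. We use repeatedly that flat modules over a countable ring have projective dimension at most one \cite{Jen}.

Let $V$ be a countable valuation domain of characteristic two with value group $\Q$, maximal ideal $\fm$ and residue field $k$. In this section $\otimes$ means $\otimes_V$. The ideal $\fm$ is flat and $\fm\otimes\fm=\fm$. Put
\[
A=V\oplus\fm\varepsilon\ \subset\ V[\varepsilon]/(\varepsilon^2).
\]

\begin{lemma}\label{lem:A}
An $A$-module $M$ killed by $\fm$ satisfies $M\cong M\otimes A$ and $\idim_AM\leq1$. For every $V$-module $X$ we have $\pdim_A(X\otimes A)\leq2$. Every $A$-module of finite projective dimension has injective dimension at most four.
\end{lemma}

\begin{proof}
The ring $A$ is flat over $V$, and $V$ has weak dimension one. So $X\otimes A$ has flat dimension at most one and projective dimension at most two. This applies to $k=k\otimes A$. If $\fm M=0$, then $M$ is a $k$-vector space and $\Ext^i_A(-,M)=\Hom_k(\Tor_i^A(-,k),M)$ vanishes for $i\geq2$.

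Let $J$ be an injective $V$-module. The coefficient of $\varepsilon$ is a linear form on $A$, and it defines an $A$-linear map from $J\otimes A$ to the injective module $\Hom_V(A,J)$. This map is the sum of the canonical maps $J\to\Hom_V(\fm,J)$ and $J\otimes\fm\to J$, so its kernel and cokernel are killed by $\fm$. Hence $\idim_A(J\otimes A)\leq2$. As $V$ has global dimension two, every $X\otimes A$ has injective dimension at most four. This includes the free $A$-modules, and the last claim follows.
\end{proof}

Let $V$ act on itself by multiplication, and choose a countable von Neumann regular ring $B$ with $V\subset B\subset\End_{\mathbb F_2}(V)$. It is obtained by repeatedly adjoining quasi-inverses. Both $B$ and $\bar B=B/V$ are torsion-free, hence flat, as left $V$-modules. Indeed, if $vb=w$ with $v,w\in V$ and $v\neq0$, then $b$ is multiplication by $b(1)$.

Let $R$ be the pushout of the rings $A$ and $B$ over $V$. We need two standard properties of such pushouts, due to Cohn \cite{Coh} and Dicks \cite{Dic}.

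First, $R$ is graded by the number of factors $\varepsilon$. We have $R_0=B$ and, for $j\geq1$,
\[
R_j=B\otimes\fm\otimes\bar B\otimes\fm\otimes\dots\otimes\bar B\otimes\fm\otimes B
\]
with $j$ copies of $\fm$. Filter the two outer factors by $V\subset B$. By left flatness, we obtain an exhaustive ascending filtration of $R$ by $A$-bimodules which starts with $A$ and has further factors $A\otimes Z\otimes A$, where $Z=\bar B\otimes\fm\otimes\dots\otimes\fm\otimes\bar B$. So $R$ and $R/A$ are flat left $A$-modules. By Lemma~\ref{lem:A} and Auslander's lemma, for every $A$-module $M$,
\begin{equation}\label{eq:unit}
M\to M\otimes_AR\ \text{ is injective, with cokernel of projective dimension $\leq2$ over $A$.}
\end{equation}

Second, every $R$-module $N$ sits in an exact sequence
\[
0\to N\otimes R\to(N\otimes_BR)\oplus(N\otimes_AR)\to N\to0 .
\]
To see this, note that a $V$-derivation on $R$ is a pair of $V$-derivations on $A$ and $B$. So the kernel of the multiplication $R\otimes R\to R$ is the direct sum of the kernels of the maps to $R\otimes_AR$ and $R\otimes_BR$. This gives the sequence for $N=R$. It splits as a sequence of left modules, so we may apply $N\otimes_R-$.

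All $B$-modules are flat. Hence all $R$-modules induced from $B$, and in particular those induced from $V$, are flat and have projective dimension at most one. For $R$-modules $N$ and $L$ we conclude that
\begin{equation}\label{eq:ext}
\Ext^i_R(N,L)\cong\Ext^i_R(N\otimes_AR,L)\cong\Ext^i_A(N,L)\qquad(i\geq3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{The ring $R$ is Gorenstein.} Projective $R$-modules have finite projective dimension over $A$ by \eqref{eq:unit}. So they have finite injective dimension over $R$, by Lemma~\ref{lem:A} and \eqref{eq:ext}.

For an $R$-module $N$, put $N'=\fm\otimes N$ and $G=N'\otimes_AR$. The kernel and cokernel of $N'\to N$ are killed by $\fm$, so they induce to flat $R$-modules. Thus $\Ext^i_R(N,L)\cong\Ext^i_R(G,L)$ for $i\geq3$. Since $N'=\fm\otimes N'$, the element $\varepsilon$ itself acts on $N'$, and $N'\otimes A=N'\oplus N'\varepsilon$. In characteristic two, $y\mapsto y\varepsilon\otimes1+y\otimes\varepsilon$ gives an exact sequence of $A$-modules $0\to N'\to N'\otimes A\to N'\to0$. Inducing, we get
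\[
0\to G\to N'\otimes R\to G\to0
\]
with flat middle term. So $\Ext^i_R(N,L)$ is independent of $i\geq3$, and every finite injective dimension is at most two. By Lemma~\ref{lem:criterion}, $R$ is Gorenstein of dimension at most two.

\emph{The global dimension is infinite.} The $A$-module $V=A/\fm\varepsilon$ has infinite projective dimension, as one sees over the fraction field of $V$. By \eqref{eq:unit}, $V\otimes_AR$ has infinite projective dimension over $A$, hence over $R$.

\emph{A finitely generated Gorenstein projective $R$-module $N$ is projective.} Fix $i\geq6$ and consider the $V$-linear functor $F=\Ext^i_A(N,-)$ on $A$-modules. By \eqref{eq:unit}, \eqref{eq:ext} and Lemma~\ref{lem:A}, we have $F(M)\cong\Ext^i_R(N,M\otimes_AR)$. So $F$ preserves filtered colimits, by Proposition~\ref{prop:coherent}. Since $\fm$ is a filtered colimit of copies of $V$, and modules killed by $\fm$ have injective dimension at most one,
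\[
\fm\otimes F(M)\cong F(\fm\otimes M)\cong F(M).
\]
In particular the class $\xi\in F(\Omega_A^iN)$ of a projective resolution is divisible by some nonzero $t\in\fm$. Every element of every $F(M)$ is an image of $\xi$, so $F(M)=tF(M)$. Hence $F$ vanishes on modules killed by a power of $t$, and on their directed unions.

The injective hull $J$ of $k$ over $V$, viewed as an $A$-module, is such a union. It is an injective cogenerator over $V$, and $F(J)=\Hom_V(\Tor^A_i(N,V),J)$. So $\Tor_i^A(N,V)=0$ for all $i\geq6$. Every $A$-module is an extension of two $V$-modules, and $V$ has weak dimension one. Therefore $N$ has finite flat dimension, and thus finite projective dimension, over $A$. By \eqref{eq:ext} the same is true over $R$, so $N$ is projective.

Finally, the Gorenstein dimension is exactly two. Otherwise Theorem~\ref{thm:uct}(a), applied to $\mathsf D(R)$, would make $R$ hereditary.
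\end{proof}

\section{Examples from KK-theory}\label{sec:KK}

In this section $\aleph=\aleph_1$ and $\Sigma^2\cong\id$. We write $\cT_*(A,A')=\cT(A,A')\oplus\cT(A,\Sigma A')$. All subcategories $\cC$ will be countable, hence $\aleph_1$-noetherian.

\subsection{Finite invariants over finite spaces}

Let $X$ be a finite poset. An \emph{$X$-family} is a family $P=(P_x)_{x\in X}$ of compact objects of the following kind. The group $\cT_*(P_x,P_y)$ vanishes unless $x\leq y$, in which case it is free on one even generator $e_{yx}$. Moreover $e_{xx}=\id$ and $e_{zy}e_{yx}=e_{zx}$. A quiver whose underlying graph is a forest will be viewed as the poset of which it is the Hasse diagram.

Let $\langle P\rangle$ and $\thick(P)$ be the triangulated and the thick subcategory generated by $P$. Their Hom groups are finitely generated, so
\[
\chi(A,A')=\rank\cT(A,A')-\rank\cT(A,\Sigma A')
\]
defines a bilinear form on their Grothendieck groups. The matrix $\zeta_X=(\chi(P_x,P_y))$ has entry $1$ if $x\leq y$ and $0$ otherwise, and its determinant is one. We call $X$ \emph{positive} if $\zeta_X+\zeta_X^t$ is positive definite. This property passes to subposets. An object $E$ is \emph{exceptional} if $\cT_*(E,E)=\Z\cdot\id$.

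\begin{thm}\label{thm:finite}
For an $X$-family $P$ the following are equivalent:
\begin{enumerate}
\item There is a finite suspension closed $\cC\subset\thick(P)$ with $\Loc_{\aleph_1}(\cC)=\Loc_{\aleph_1}(P)$ that satisfies the conditions of Theorem~\ref{thm:uct}.
\item $X$ is positive.
\item $\langle P\rangle$ is generated by a $Q$-family, for a disjoint union $Q$ of Dynkin quivers.
\end{enumerate}
In this case one may take for $\cC$ the exceptional objects of $\thick(P)$, up to isomorphism. Up to suspension they correspond to the positive roots of $Q$.
\end{thm}

We begin with a form of the reduction modulo $p$ used for the counterexample in \cite{MN2}.

\begin{lemma}\label{lem:rational}
Let $\cC\subset\thick(P)$ be finite and suspension closed, with $\pdim hA\leq1$ for all $A\in\thick(P)$. Then $hA\otimes\Q$ is projective over $\cC\otimes\Q$ for all such $A$.
\end{lemma}

\begin{proof}
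Take a resolution $0\to F_1\to F_0\to hA\to0$ by finitely generated projectives, and a prime $p$ acting injectively on $hA$. The module $hA/p$ is the value of $h$ on the cone of $p\cdot\id_A$, so $\Ext^2(hA/p,F_1)=0$. Thus the finitely generated group $\Ext^1(hA,F_1)$ is $p$-divisible, hence finite. So the resolution splits rationally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}, \textup{(1)$\Rightarrow$(2)}]
Suppose that $X$ is not positive, and let $Y\subseteq X$ be a minimal non-positive subposet. Put $\zeta=\zeta_Y$, and let $\Lambda$ be the lattice with basis $[P_y]$, $y\in Y$, in the Grothendieck group. The automorphism $\sigma=\zeta^{-1}\zeta^t$ of $\Lambda$ is characterized by $\chi(v,\sigma w)=\chi(w,v)$. We claim that it has finite order.

Call $E\in\thick(P)$ \emph{rationally exceptional} if $\cT_*(E,E)$ has rank one. By Lemma~\ref{lem:rational} and the UCT, $h(-)\otimes\Q$ is rationally fully faithful on $\thick(P)$ and takes projective values. So $hE\otimes\Q$ is one of finitely many indecomposable projectives, and it determines the numbers $\chi(P_y,E)$. Hence only finitely many elements of $\Lambda$ are classes of rationally exceptional objects.

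Let $(E_1,\dots,E_m)$ be a sequence of such objects whose classes form a basis of $\Lambda$, with $\cT_*(E_j,E_i)\otimes\Q=0$ for $j>i$. The $P_y$, suitably ordered, are an example. We use mutation \cite{Bon}. To mutate $F$ through $E$, choose maps from $E$ and $\Sigma E$ to $F$ that form a rational basis of $\cT_*(E,F)$, and take the cone of their sum. Mutating $E_m$ successively through $E_{m-1},\dots,E_1$ gives a sequence $(E_0,E_1,\dots,E_{m-1})$ of the same kind. Here $[E_0]-[E_m]$ lies in the span of $[E_1],\dots,[E_{m-1}]$. For $1\leq i\leq m$ it follows that
\[
\chi(E_i,E_0)=\delta_{im}=\chi(E_m,E_i),
\]
so $[E_0]=\sigma[E_m]$. Iterating, we see that all $\sigma^r[P_y]$ with $r\geq0$ are classes of rationally exceptional objects. The claim follows.

Now $\zeta+\zeta^t=\zeta(1+\sigma)$. Since $\sigma$ is real and of finite order, $\det(1+\sigma)\geq0$. Since also $\det\sigma=1$, the kernel of $1+\sigma$ has even dimension. On the other hand, the proper principal submatrices of $\zeta+\zeta^t$ are positive definite by minimality. So its determinant is at most zero and its kernel has dimension at most one. The determinant is therefore zero and the kernel is one-dimensional, a contradiction.
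\end{proof}

\begin{center}***\end{center}

For the converse we carry out the reflections of Bernstein, Gelfand and Ponomarev \cite{BGP} inside $\cT$. Compare \cite{Has}, where they are constructed on the level of C*-algebras.

Let $P$ be a $Q$-family for an oriented forest $Q$, and let $i$ be a sink. Define $P'_i$ by the triangle
\begin{equation}\label{eq:reflect}
P_i'\longrightarrow\bigoplus_{j\to i}P_j\xrightarrow{(e_{ij})}P_i\longrightarrow\Sigma P_i',
\end{equation}
and put $P'_l=P_l$ for $l\neq i$. For $l\neq i$, the middle map becomes invertible under $\cT_*(P_l,-)$, and $\cT_*(P_i,P_l)=0$. Hence
\[
\cT_*(P_l,P'_i)=0,\qquad\cT_*(P_i',P_l)\cong\bigoplus_{j\to i}\cT_*(P_j,P_l),\qquad\cT_*(P_i',P_i')\cong\cT_*(P_i,P_i).
\]
So $P'$ is a family for the quiver obtained by reversing the arrows at $i$, and $\langle P'\rangle=\langle P\rangle$. We call it the \emph{reflection} of $P$ at $i$.

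Each $A\in\thick(P)$ gives a $\Z/2$-graded representation $H(A)=(\cT_*(A,P_l))_l$ of $Q$. Call $A$ a \emph{root object} if $H(A)$ is concentrated in one degree, consists of free abelian groups, and becomes indecomposable over every field. Let $\dim A$ be its vector of ranks, and let $\alpha_i$ be the $i$-th unit vector. The objects $P_l$ are root objects.

\begin{lemma}\label{lem:root}
The families $P$ and $P'$ have the same root objects. Let $A$ be one of them. If $\dim A=\alpha_i$, then $A$ is isomorphic to $P_i$ or $\Sigma P_i$. Otherwise the map $\bigoplus_{j\to i}\cT_*(A,P_j)\to\cT_*(A,P_i)$ is onto, and $\dim A$ changes by the simple reflection at $i$.
\end{lemma}

\begin{proof}
Let $A$ be a root object for $P$, and let $H'(A)$ be its representation with respect to $P'$. Suppose that $\dim A=\alpha_i$. A generator of $\cT_*(A,P_i)$ induces an isomorphism on $H$, so its cone is zero. Also $H'(A)$ is a single copy of $\Z$ at $i$, by \eqref{eq:reflect}.

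Suppose that $\dim A\neq\alpha_i$. The map in the statement is onto over every field, since otherwise the simple representation at $i$ would split off. So it is a split epimorphism of abelian groups, and its kernel is $\cT_*(A,P_i')$. Thus over every field $H'(A)$ is the reflection of $H(A)$ in the sense of \cite{BGP}. It is therefore indecomposable, with the reflected dimension vector.

Conversely, let $A$ be a root object for $P'$. Either $H'(A)$ is a single $\Z$ at $i$, and then so is $H(A)$. Or $\cT_*(A,P'_i)\to\bigoplus\cT_*(A,P_j)$ is injective over every field, hence split injective with cokernel $\cT_*(A,P_i)$. Then $H(A)$ is the inverse reflection of $H'(A)$ over every field. In both cases $A$ is a root object for $P$.
\end{proof}

\begin{prop}\label{prop:dynkin}
Let $P$ be a $Q$-family, with $Q$ a disjoint union of Dynkin quivers, and let $\cC$ be a set of representatives of the root objects.
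\begin{enumerate}
\item Up to suspension, the objects of $\cC$ correspond to the positive roots of $Q$, and each is a member of an iterated reflection of $P$.
\item $\cC$ satisfies the conditions of Theorem~\ref{thm:uct}.
\item The root objects are exactly the exceptional objects of $\thick(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use the following facts from \cite{BGP}. The dimension vectors of indecomposable representations of $Q$ are the finitely many positive roots. For each positive root there is a sequence of reflections at sinks which carries it, through positive roots, to $\alpha_i$ for a sink $i$ of the resulting quiver. By Lemma~\ref{lem:root}, a root object with this dimension vector is, up to suspension, the member at $i$ of the resulting family. Conversely that member is a root object with the given dimension vector. This proves (1). It also shows that root objects are exceptional and that the Hom groups of $\cC$ are free.

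(2) Let $A\in\cC$. After reflecting and suspending the family, we may assume that $A=P_i$ for a sink $i$. The triangle \eqref{eq:reflect} lies in $\add\cC$, so the cokernel $S_A$ of $\bigoplus hP_j\to hA$ is a triangle syzygy. By Lemma~\ref{lem:root}, $S_A$ has value $\Z$ at $A$ and zero at all other objects of $\cC$.

Every map $D\to A$ with $A\neq D\in\cC$ thus factors through $\bigoplus P_j$. As $\cT(A,P_j)=0$, all composites $A\to D\to A$ vanish. So the maps between distinct objects form an ideal $J$, and $\cC/J$ is a product of copies of $\Z$. The ideal $J\otimes\Q$ is the radical of the finite dimensional algebra $\cC\otimes\Q$, so $J$ is nilpotent.

It follows that every cyclic module has a finite filtration with factors of the form $S_A$ or $S_A/mS_A$, where $m\geq1$. By Lemma~\ref{lem:vanish}, $\Ext^2(-,hY)$ vanishes on these factors for all $Y\in\cT$. So $\idim hY\leq1$, and Theorem~\ref{thm:gor} applies.

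(3) Let $E\in\thick(P)$ be exceptional and put $M=hE$. By the UCT, $\Ext^1(M,M)$ embeds in $\cT(E,\Sigma E)=0$. Take a resolution $0\to F_1\xrightarrow{d}F_0\to M\to0$ by finitely generated projectives. Modulo $J$, the map $d$ becomes a map of free abelian groups, which is injective by Lemma~\ref{lem:rational}.

Suppose that its cokernel $M/JM$ has $p$-torsion at some $A\in\cC$. Then $S_A/p$ is a quotient of $M$, and $\Ext^1(M,S_A/p)\neq0$. This is impossible, because $\pdim M\leq1$ makes the latter group a quotient of $\Ext^1(M,M)$. So $d$ is split injective modulo $J$, and hence split injective, as $J$ is nilpotent. Thus $M$ is projective. Lifting a basis of $M/JM$ shows that $M$ is a sum of representables. So $E$ is a sum of objects of $\cC$, with one summand since $E$ is exceptional.
\end{proof}

This proves (3)$\Rightarrow$(1) in Theorem~\ref{thm:finite}, as well as its last assertion. The remaining implication is an induction by one-point extensions. Over a field, such extensions are treated in \cite{BL}, and a related criterion by quadratic forms is in \cite{AS}.

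\begin{lemma}\label{lem:acyclic}
Let $X$ be a connected positive poset. Then its order complex $|X|$ has the integral homology of a point. If $x$ is maximal, $Y=X\setminus\{x\}$ and $D=\{y\mid y<x\}$, then each component of $Y$ contains exactly one component of $D$.
\end{lemma}

\begin{proof}
By induction, the components of $|Y|$ and $|D|$ are acyclic. Let $c_Y$ and $c_D$ be their numbers. The space $|X|$ is the union of $|Y|$ and the cone on $|D|$. By the Mayer--Vietoris sequence, its only possible reduced homology is a free group $H_1$ of rank $c_D-c_Y$.

Let $\mathbf1$ be the vector with all entries one, and put $v=\zeta_X^{-1}\mathbf1$. Counting chains in $\zeta_X^{-1}=\sum_s(-1)^s(\zeta_X-1)^s$, we find that the Euler characteristic of $|X|$ is
\[
\mathbf1^t\zeta_X^{-1}\mathbf1=v^t\zeta_Xv>0 .
\]
So $H_1=0$ and $c_D=c_Y$. As $X$ is connected, every component of $Y$ meets $D$.
\end{proof}

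\begin{proof}[Proof of Theorem~\ref{thm:finite}, \textup{(2)$\Rightarrow$(3)}]
We argue by induction and may assume that $X$ is connected. With the notation of Lemma~\ref{lem:acyclic}, let $Y_j$ be the components of $Y$ and put $D_j=D\cap Y_j$. The subcategories $\cT_j=\langle P_y\mid y\in Y_j\rangle$ are mutually orthogonal, and $\cT_*(P_x,\cT_j)=0$.

The module $(\cT_*(P_y,P_x))_{y\in Y_j}$ over the incidence algebra of $Y_j$ is the module $\Z_{D_j}$ with value $\Z$ on $D_j$ and zero elsewhere. It has a finite resolution by sums of representables, indexed by the chains of $D_j$, and this resolution shows that $\Ext^s(\Z_{D_j},\Z_{D_j})=H^s(|D_j|;\Z)$. Realizing it by successive cones gives an object $M_j\in\cT_j$ and a map $M_j\to P_x$ which becomes invertible under $\cT_*(A,-)$ for all $A\in\cT_j$. The resulting finite filtration of $M_j$ yields a spectral sequence from these $\Ext$ groups to $\cT_*(M_j,M_j)$. Since $|D_j|$ is acyclic, $M_j$ is exceptional.

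By induction and Proposition~\ref{prop:dynkin}, $\cT_j$ is generated by a family for a union $Q_j$ of Dynkin quivers in which $M_j$ is the member at some vertex $i_j$. Let $Q$ be the union of the $Q_j$, with a new vertex $x$ and one arrow $i_j\to x$ for each $j$. Then $Q$ is a forest. The families for the $Q_j$, together with $P_x$, form a $Q$-family generating $\langle P\rangle$.

This family and $P$ both generate the Grothendieck group of $\langle P\rangle$. Their Gram matrices $\zeta_Q$ and $\zeta_X$ are invertible, so both families are bases and the matrices are congruent. Hence $\zeta_Q+\zeta_Q^t$ is positive definite, and so is $\zeta_Q^{-1}+(\zeta_Q^{-1})^t$. The latter is the Cartan matrix of the underlying graph of $Q$. So $Q$ is a union of Dynkin quivers.
\end{proof}

Now let $X$ be a finite $T_0$-space, ordered by $x\leq y$ if $x\in\overline{\{y\}}$, and let $U_x$ be the smallest open neighbourhood of $x$. We recall some facts from \cite{MN1} and \cite[\S2]{MN2}. The bootstrap category $\cB(X)\subset\KK(X)$ is generated by the objects $P_x=i_x\mathbb C$, which represent the functors $A\mapsto K_*(A(U_x))$. The identity of $\mathbb C$ gives maps $P_x\to P_y$ for $x\leq y$, and these make $P$ an $X$-family. The compact objects of $\cB(X)$ form $\thick(P)$ \cite[\S2.1]{Del}. Filtrated K-theory is represented by compact objects $R_Y\in\cB(X)$, one for each connected locally closed subset $Y$, and the graded endomorphism ring of $R_Y$ is $K^*(|Y|)$.

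\begin{cor}\label{cor:KK}
The category $\cB(X)$ has a finite set of compact generators satisfying the UCT if and only if all eigenvalues of the comparability graph of $X$ exceed $-2$. In this case the exceptional objects of $\thick(P)$ form such a set, and they include all the $R_Y$.
\end{cor}

\begin{proof}
The adjacency matrix of the comparability graph is $\zeta_X+\zeta_X^t-2$, so Theorem~\ref{thm:finite} applies. If $X$ is positive, then $K^*(|Y|)=\Z$ by Lemma~\ref{lem:acyclic}, and so $R_Y$ is exceptional.
\end{proof}

\begin{example}
If the Hasse diagram of $X$ is a tree, then $X$ is positive exactly when the tree is of type $A$, $D$ or $E$. This settles the problem posed in \cite{Has}. For $D_4$ there are twelve positive roots, matching the eleven functors of filtrated K-theory and the one added in \cite{MN2}.

The only graph on at most four vertices with an eigenvalue $\leq-2$ is the 4-cycle, which is the comparability graph of the pseudocircle. So the pseudocircle is the unique smallest space with no finite UCT.
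\end{example}

\subsection{Equivariant KK-theory}

Let $p$ be a prime, let $\omega=e^{2\pi i/p}$, and let $\cC\subset\KK^{\Z/p}$ be K\"ohler's category. We take from \cite{Koh} only the following description; see also \cite[\S10.3]{DSS} and \cite[\S2.3]{MNa}.

The six objects of $\cC$ form a hexagon and have commutative endomorphism rings. There are no nonzero maps between distinct objects that are not neighbours. Neighbours $a,b$ are joined by arrows $u\colon a\to b$ and $v\colon b\to a$. The arrows going round in either direction form an exact triangle, up to signs. The group $\cC(a,b)$ is generated by $u$ over each of $\End(a)$ and $\End(b)$, and both rings act through a common quotient $O$, over which $\cC(a,b)$ is free of rank one. The endomorphism $vu$ acts as $\pi\in O$, where $(O,\pi)$ is $(\Z,p)$ or $(\Z[\omega],1-\omega)$.

\begin{prop}
The category $\cC$ is Gorenstein of dimension at most one and Gorenstein closed. In particular it satisfies K\"ohler's UCT.
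\end{prop}

\begin{proof}
The image $L_u$ of $hu$ is a triangle syzygy supported at $a$ and $b$, and $O$ acts on it by endomorphisms. Both of its values are copies of $O$. Under this identification $v$ acts as the identity $L_u(a)\to L_u(b)$, and $u$ acts as $\pi$. A submodule of $L_u$ is therefore a pair of ideals with $\pi I_b\subseteq I_a\subseteq I_b$. Since $O$ is a Dedekind domain and $\pi$ is prime, $I_a$ equals $I_b$ or $\pi I_b$.

The map $hu$ identifies $L_v$ with the submodule $(\pi O,O)$. So every submodule of $L_u$ is isomorphic to $I\otimes_OL_u$ or $I\otimes_OL_v$ for an ideal $I$. As $I$ is projective, such a module is a retract of a finite sum of triangle syzygies.

Each representable module is an extension of two modules of the form $L_u$. By Lemma~\ref{lem:vanish}, $\Ext^1(K,hY)=0$ for all its submodules $K$ and all $Y$. Hence $\idim hY\leq1$, and Theorems~\ref{thm:gor} and~\ref{thm:uct} apply.
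\end{proof}

\begin{thebibliography}{MNa}

\bibitem[ARR]{ARR} S. Arklint, G. Restorff and E. Ruiz, \emph{Filtrated K-theory for real rank zero C*-algebras}, arXiv:1112.1361.

\bibitem[AS]{AS} I. Assem and A. Skowro\'nski, \emph{Quadratic forms and iterated tilted algebras}, J. Algebra \textbf{128} (1990).

\bibitem[BL]{BL} M. Barot and H. Lenzing, \emph{One-point extensions and derived equivalence}, J. Algebra \textbf{264} (2003).

\bibitem[Bel]{Bel} A. Beligiannis, \emph{Relative homological algebra and purity in triangulated categories}, J. Algebra \textbf{227} (2000).

\bibitem[BK]{BK} R. Bentmann and M. K\"ohler, \emph{Universal coefficient theorems for C*-algebras over finite topological spaces}, arXiv:1101.5702.

\bibitem[BGP]{BGP} I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973).

\bibitem[Bon]{Bon} A. I. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990).

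\bibitem[Coh]{Coh} P. M. Cohn, \emph{On the free product of associative rings}, Math. Z. \textbf{71} (1959).

\bibitem[Del]{Del} I. Dell'Ambrogio, \emph{Tensor triangular geometry and KK-theory}, J. Homotopy Relat. Struct. \textbf{5} (2010).

\bibitem[DS\v S]{DSS} I. Dell'Ambrogio, G. Stevenson and J. \v S\v tov\'i\v cek, \emph{Gorenstein homological algebra and universal coefficient theorems}, Math. Z. \textbf{287} (2017); arXiv:1510.00426.

\bibitem[Dic]{Dic} W. Dicks, \emph{Mayer--Vietoris presentations over colimits of rings}, Proc. London Math. Soc. (3) \textbf{34} (1977).

\bibitem[GW]{GW} Z. Gao and F. Wang, \emph{All Gorenstein hereditary rings are coherent}, J. Algebra Appl. \textbf{13} (2014).

\bibitem[Han]{Han} N. Hanihara, \emph{Yoneda algebras and their singularity categories}, arXiv:1902.09441.

\bibitem[Has]{Has} N. Hashimoto, \emph{Equivalence of categories of bivariant K-theory for C*-algebras over topological spaces via reflection functors}, arXiv:2608.22317.

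\bibitem[Jen]{Jen} C. U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966).

\bibitem[Kel]{Kel} B. Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994).

\bibitem[Ken]{Ken} G. Kendall, \emph{The stable module category and model structures for hierarchically defined groups}, arXiv:2409.16094.

\bibitem[K\"oh]{Koh} M. K\"ohler, \emph{Universal coefficient theorems in equivariant KK-theory}, Ph.D. thesis, G\"ottingen, 2010.

\bibitem[MNa]{MNa} R. Meyer and G. Nadareishvili, \emph{A universal coefficient theorem for actions of finite cyclic groups of square-free order on C*-algebras}, arXiv:2604.12529.

\bibitem[MN1]{MN1} R. Meyer and R. Nest, \emph{C*-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009).

\bibitem[MN2]{MN2} R. Meyer and R. Nest, \emph{C*-algebras over topological spaces: filtrated K-theory}, Canad. J. Math. \textbf{64} (2012), 368--408.

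\bibitem[Nee]{Nee} A. Neeman, \emph{On a theorem of Brown and Adams}, Topology \textbf{36} (1997).

\end{thebibliography}

\end{document}
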